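\documentclass[aps,preprint,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Realistic CKM and MNS Matrices from Nine Parameters\\
in an $SU(5)\times T'$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a supersymmetric $SU(5)\times T'$ model that describes the nineteen measured fermion masses, mixing angles and CP phases with nine real parameters. It has no continuously adjustable phase and no fitted threshold correction. The neutrino mass matrix is exactly tri-bimaximal. The muon and strange quark masses come from a triplet flavon aligned along a null vector, which gives the leading order sum rule $|V_{cb}|\,m_b/m_s\simeq\cos2\theta_{13}/(2\sqrt2\sin\theta_{13})$. The Yukawa operators, the flavon alignments and their phases all follow from the most general renormalizable superpotential allowed by the symmetries. Eight parameters are fixed by the up type quark masses, the charged lepton masses and the neutrino mass splittings. The ninth accounts for the other eleven observables, each within $2\sigma$. In particular, $\sin^2\theta_{13}=0.0223$, $\sin^2\theta_{12}=0.311$, $\sin^2\theta_{23}=0.486$, and the quark and lepton CP phases are $67.3^\circ$ and $265^\circ$.
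\end{abstract}

\maketitle

\section{Introduction}

With the JUNO data included, a global analysis of neutrino oscillations gives, for normal ordering~\cite{Capozzi},
\begin{equation}
\sin^2\theta_{12}=0.3047^{+0.0057}_{-0.0054},\quad
\sin^2\theta_{23}=0.491^{+0.048}_{-0.021},\quad
\sin^2\theta_{13}=0.02218^{+0.00055}_{-0.00056}.
\label{eq:data}
\end{equation}
These values exclude the tri-bimaximal (TBM) matrix~\cite{HPS},
\begin{equation}
U_{\rm TBM}=\begin{pmatrix}
\sqrt{2/3}&1/\sqrt3&0\\
-1/\sqrt6&1/\sqrt3&-1/\sqrt2\\
-1/\sqrt6&1/\sqrt3&1/\sqrt2
\end{pmatrix},
\end{equation}
as the full lepton mixing matrix. It may still diagonalize the neutrino mass matrix. The difference must then come from the charged leptons, which a grand unified theory (GUT) relates to the down type quarks.

Chen and Mahanthappa realized this idea with $SU(5)$ and the double tetrahedral group $T'={}^{(d)}T$, using nine operators and nine parameters~\cite{CM}. Their vacuum alignment was postulated, and three of their results conflict with present data. They found $\sin\theta_{13}=0.055$ and $|V_{ub}|=0.0078$. Their masses, which follow the Georgi-Jarlskog (GJ) pattern~\cite{GJ}, give $(m_\mu/m_e)(m_d/m_s)=8.2$, while the measured value is $10.58\pm0.11$~\cite{AHS}.

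Later models obtained a large $\theta_{13}$ at the price of more parameters. Ref.~\cite{CHMW} adds a flavon to the neutrino sector and keeps the GJ relations. The $SU(5)\times T'$ model of Meroni, Petcov and Spinrath~\cite{MPS} has twelve Yukawa parameters and two threshold parameters; its leptonic phase, $84^\circ$, lies outside the $3\sigma$ range of Ref.~\cite{Capozzi}. The $SU(5)\times A_4$ model of Ref.~\cite{AGMS} has fourteen parameters in all, and the $SU(5)$ textures of Ref.~\cite{AHKS} have fourteen in the Yukawa sector. Without unification, the most economical modular model of quarks and leptons known to us also has fourteen~\cite{Ding}.

In this letter we show that nine operators and nine parameters suffice for all present data. We keep the matter assignment of Ref.~\cite{CM} and an exactly TBM neutrino sector. The new ingredient is a flavon with the alignment $(t,\,1,\,-1/2t)$, which generates the second family masses. Its small component gives $\theta_{13}$ and its large component gives $V_{cb}$, so that one number fixes both. This null alignment is the square of a $T'$ doublet. The same quadratic constraint is familiar from the modular forms of level three~\cite{Feruglio,LiuDing}, but we have not seen it used to relate these two angles.

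We use three known tools: alignment by driving fields~\cite{AF}, discrete phases from spontaneous CP violation~\cite{AKLS}, and Clebsch factors from GUT Higgs insertions and messenger masses~\cite{AS,AKS}. As in the works above, we count the continuous parameters that enter the fermion mass matrices. The discrete choices, namely the field content and the vacuum, were made with the data in view.

\section{The Model}

We use a basis of $T'$ with real Clebsch-Gordan coefficients. Let $\omega=e^{2\pi i/3}$, and let $k$ be defined modulo 3. The singlet $1_k$ has generators $\mathcal S=1$ and $\mathcal T=\omega^k$. For the doublets and the triplet,
\begin{align}
2_k:&\quad \mathcal S=\frac{i}{\sqrt3}\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix},
&\mathcal T&=\omega^k\,{\rm diag}(\omega,\omega^2),\\
3:&\quad \mathcal S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},
&\mathcal T&={\rm diag}(1,\omega,\omega^2).
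\end{align}
A triplet is written $v=(v_0,v_1,v_2)$, so that $v_j$ has $\mathcal T=\omega^j$. For triplets $v,v'$ and doublets $\chi\sim2_j$, $\chi'\sim2_k$, the products that we need are
\begin{align}
[vv']_k&=\textstyle\sum_{i+j\equiv k}v_iv'_j\sim1_k,\qquad
(\chi\chi')=\chi_1\chi_2'-\chi_2\chi_1'\sim1_{j+k},\nonumber\\
(vv)_S&=(v_0^2-v_1v_2,\;v_2^2-v_0v_1,\;v_1^2-v_0v_2)\sim3,\nonumber\\
\{\chi\chi'\}&=\Bigl(-\chi_1\chi'_1,\;\frac{\chi_1\chi'_2+\chi_2\chi'_1}{\sqrt2},\;\chi_2\chi'_2\Bigr)\sim3 .
\label{eq:CG}
\end{align}
The entries of $\{\chi\chi'\}$ are to be permuted cyclically until each sits in the slot with its own $\mathcal T$ eigenvalue. This is consistent because the triplet $\mathcal S$ commutes with permutations. In this basis CP can be imposed as complex conjugation~\cite{CFMRT}. We do so, and all couplings are then real.

The three $\overline5$'s form a triplet, $F=(F_e,F_\tau,F_\mu)$, so that $[Fv]_0=F_ev_0+F_\mu v_1+F_\tau v_2$. The $10$'s form a doublet $T=(T_1,T_2)$ and a singlet $T_3$, and the right-handed neutrinos $N$ form a triplet. The light Higgs doublets lie in $H\sim5$ and $\Delta\sim\overline{45}$. The fields $\Sigma\sim24$ and $\Omega\sim75$ have vacuum expectation values (VEV's) along their Standard Model singlet directions. We take this GUT Higgs sector as given, and do not treat its potential, doublet-triplet splitting or proton decay.

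The messengers are $X_i\sim10$ and $K_i\sim\overline5$, with partners $X_i^c\sim\overline{10}$ and $K_i^c\sim5$. There is a $U(1)_R$ symmetry, under which matter and messengers have charge 1, Higgs fields and flavons charge 0, and driving fields charge 2. We also impose six shaping $U(1)$'s, which may be replaced by $Z_n$ subgroups of large order. Five of the charges are listed in Table~\ref{tbl:charge}. The sixth is $1$ for the $10$'s, $2$ for the $\overline5$'s, $-2$ for $H$, $-3$ for $\Delta$, and zero for $N$, $\Sigma$, $\Omega$ and the flavons.

\begin{table}
\small
\begin{tabular}{|c|c|c|c||c|c|c|}\hline
Field&$SU(5)$&$T'$&Charge&Flavon&$T'$&Charge\\ \hline\hline
$T$&10&$2_0$&$(0,0,0)$&$\psi$&$2_0$&$(1,0,0)$\\
$T_3$&10&$1_0$&$(1,\frac32,0)$&$\phi$&3&$(2,0,0)$\\
$F$&$\overline5$&3&$f$&$\sigma$&$1_2$&$(2,0,0)$\\
$N$&1&3&$(1,-\frac52,0)$&$\tilde\psi$&$2_1$&$(3,0,0)$\\
$H$&5&$1_0$&$(-2,-3,0)$&$\alpha_n$&$1_0$&$(0,n,0)$\\
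$\Delta$&$\overline{45}$&$1_0$&$(1,-1,0)-f-s$&$\beta_n$&$1_{2n}$&$(0,n,0)$\\
$\Sigma$&24&$1_0$&$s$&$\gamma$&$1_1$&$(0,5,0)$\\
$\Omega$&75&$1_0$&$(0,0,1)$&$\Phi$&3&$(-2,1,0)$\\
$X_1$&10&$1_0$&$(1,0,0)$&$\xi$&3&$(-2,5,0)$\\
$X_2$&10&$1_1$&$(3,0,0)$&$\eta,\tilde\eta$&$1_0$&$(-2,5,0)$\\
$X_3$&10&$1_0$&$(1,3,0)$&$\psi'$&$2_1$&$(-1,-1,2)$\\
$X_4$&10&$2_1$&$(0,2,-1)$&$\phi''$&3&$(-2,-2,4)$\\
$X_5$&10&3&$(-1,1,0)$&$\zeta$&$1_0$&$(0,-1,2)$\\
$K_1$&$\overline5$&$2_0$&$f-s+(1,0,0)$&$\xi'$&3&$e_4$\\
$K_2$&$\overline5$&$1_0$&$f-2s+(2,0,0)$&$\phi'$&3&$e_5$\\
$K_3$&$\overline5$&3&$f+s$&&&\\
$K_4$&$\overline5$&$1_0$&$f+s+(-2,1,0)$&&&\\ \hline
\end{tabular}
\caption{Quantum numbers, with $f=(1,\frac{11}2,0)$, $s=(\frac43,\frac16,0)$ and $n=1,2,4$. The triples are the first three shaping charges; $e_4$ and $e_5$ are unit charges under the fourth and fifth $U(1)$. The flavons are $SU(5)$ singlets.}
\label{tbl:charge}
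\end{table}

The superpotential of the matter and messenger fields is
\begin{align}
W={}&H\,(T_3T_3+X_1X_3)+\Delta\,(T_3K_2+X_1K_4+[X_5K_3]_0)+W_\nu\nonumber\\
&+X_1^c\bigl(MX_1+(T\psi)\bigr)+X_2^c\bigl(MX_2+(T\tilde\psi)\bigr)
+X_3^c\bigl(\beta_2X_3+\gamma X_1+\eta X_2+\tilde\eta X_2\bigr)\nonumber\\
&+X_4^c\bigl(\Omega X_4+\beta_2T\bigr)+X_5^c\bigl(\Omega X_5+\{X_4\psi'\}\bigr)\nonumber\\
&+K_1^c\bigl(\Sigma K_1+F\psi\bigr)+K_2^c\bigl(\Sigma K_2+(K_1\psi)\bigr)\nonumber\\
&+K_3^c\bigl(MK_3+\Sigma F\bigr)+K_4^c\bigl(MK_4+[K_3\Phi]_0\bigr),\label{eq:W}\\
W_\nu={}&H[FN]_0+[\xi(NN)_S]_0+\eta[NN]_0+\tilde\eta[NN]_0 .\label{eq:Wnu}
\end{align}
Each term has its own real coefficient, which we suppress, and $M$ stands for a mass. Each $X_i^c$ and $K_i^c$ has the $T'$ representation and shaping charges conjugate to the bracket it multiplies.

No other renormalizable term contains these fields. By $U(1)_R$, such a term has two fields of $R$-charge 1 and at most one Higgs field or flavon. The sixth $U(1)$ leaves the following cases.
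\begin{itemize}
\item In $10\cdot10\cdot H$ the two charges must add up to $(2,3,0)$, and in $10\cdot\overline5\cdot\Delta$ to $f+s+(-1,1,0)$. Only the five pairs in Eq.~(\ref{eq:W}) do so.
\item Only $F$ has the charge to couple to $NH$, and only $\xi,\eta,\tilde\eta$ have the charge to couple to $NN$.
\item For $X_i^c\cdot10$ and $K_i^c\cdot\overline5$, the charge of the bracket minus that of the $10$ or $\overline5$ must be zero or the charge of a flavon, $\Sigma$ or $\Omega$. Besides the terms shown, this allows only $X_2^cX_1\sigma$, $X_2^cX_1\phi$, $X_3^cX_2\xi$, $X_3^cX_3\alpha_2$ and $X_4^cT\alpha_2$. None of these is $T'$ invariant.
\end{itemize}

The flavons are aligned by the $SU(5)$ singlet driving fields of Table~\ref{tbl:driving}. For each one, the table lists all monomials of degree at most two to which it can couple, as found by adding pairs of charges in Table~\ref{tbl:charge}. We set the driving and matter fields to zero. A supersymmetric vacuum then requires one real linear combination of the listed monomials to vanish for each driving field.

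\begin{table}
\small
\begin{tabular}{|c|c|c|l||c|c|c|l|}\hline
&Charge&$T'$&Monomials&&Charge&$T'$&Monomials\\ \hline\hline
1&$(2,0,0)$&3&$\phi,\ \{\psi\psi\}$&
13&$(0,1,0)$&$1_0$&$\alpha_1,\ [\Phi\phi]_0$\\
2&$(4,0,0)$&$1_2$&$[\phi\phi]_2$&
14&$(0,1,0)$&$1_2$&$\beta_1,\ [\Phi\phi]_2$\\
3&$(3,0,0)$&$2_1$&$\tilde\psi,\ \phi\psi$&
15&$(-4,2,0)$&$1_2$&$[\Phi\Phi]_2$\\
4&$(4,0,0)$&$1_1$&$\sigma^2,\ [\phi\phi]_1,\ (\psi\tilde\psi)$&
16&$2e_4$&3&$(\xi'\xi')_S$\\
5&$(-4,10,0)$&3&$(\xi\xi)_S,\ \tilde\eta\xi$&
17&$e_5+(2,0,0)$&$1_0$&$[\phi'\phi]_0$\\
6&$(-4,10,0)$&$1_0$&$[\xi\xi]_0,\ \eta^2,\ \eta\tilde\eta,\ \tilde\eta^2$&
18&$e_5+e_4$&$1_0$&$[\phi'\xi']_0$\\
7&$(0,2,0)$&$1_0$&$\alpha_2,\ \alpha_1^2$&
19&$(-2,-2,4)$&3&$\phi'',\ \{\psi'\psi'\}$\\
8&$(0,2,0)$&$1_1$&$\beta_2,\ \beta_1^2$&
20&$e_5+(-2,-2,4)$&$1_0$&$[\phi'\phi'']_0$\\
9&$(0,4,0)$&$1_0$&$\alpha_4,\ \alpha_2^2$&
21&$(0,0,2)$&$1_0$&$\zeta\alpha_1,\ {\rm tr}\,\Omega^2$\\
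10&$(0,4,0)$&$1_2$&$\beta_4,\ \beta_2^2$&
22&$(2,-1,2)$&$1_2$&$\zeta\sigma,\ (\psi'\tilde\psi)$\\
11&$(0,5,0)$&$1_0$&$\alpha_4\alpha_1,\ [\xi\phi]_0$&&&&\\
12&$(0,5,0)$&$1_1$&$\beta_4\beta_1,\ [\xi\phi]_1,\ \gamma$&&&&\\ \hline
\end{tabular}
\caption{The alignment sector. Each entry has one driving field with the conjugate quantum numbers, except entry 12, which has two. The field $\tilde\eta$ is defined as the combination of the two singlets that appears in entry 5.}
\label{tbl:driving}
\end{table}

These equations can be solved in order. We write $\doteq$ for equality up to a nonzero real factor, and use the first three $U(1)$'s to make $\psi_1$, $\alpha_1$ and $\langle\Omega\rangle$ real. The couplings are generic, with signs in entries 4 and 6 such that the square roots taken below are real.

{\it Entries 1--4.} The first gives $\phi\doteq(\sqrt2\psi_1\psi_2,\,\psi_2^2,\,-\psi_1^2)$. The second then reads $\psi_2(\psi_2^3-2\sqrt2\psi_1^3)=0$. Its four solutions are related by $T'$, and we take $\psi_2=0$. With entries 3 and 4,
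\begin{equation}
\psi\doteq(1,0),\qquad\phi\doteq(0,0,1),\qquad\tilde\psi\doteq(0,1),\qquad\sigma\doteq1 .
\label{eq:vev1}
\end{equation}

{\it Entries 5 and 6.} These are the equations of Ref.~\cite{AF}. They are solved by $\tilde\eta=0$ and $\xi=\xi_0(1,1,1)$, with $\xi_0\doteq\eta$.

{\it Entries 7--12.} The first four give $\alpha_n\doteq\alpha_1^n$ and $\beta_n\doteq\beta_1^n$. Products of an $\alpha$ with a $\beta$ do not appear, because they lie in other $T'$ singlets. Now $[\xi\phi]_k=\xi_0\phi_2$ for every $k$, so entries 11 and 12 give $\alpha_1^5\doteq\xi_0\doteq\beta_1^5\doteq\gamma$. Hence $\xi_0$, $\eta$ and $\gamma$ are real, and $\beta_1$ is a real multiple of a fifth root of unity. We choose
\begin{equation}
\beta_1\doteq\epsilon,\qquad\beta_2\doteq\epsilon^2,\qquad\epsilon=e^{2\pi i/5}.
\end{equation}

{\it Entries 13--15.} The first two give $\Phi_1\doteq\alpha_1$ and $\Phi_0\doteq\beta_1$. The third is the null condition $\Phi_1^2+2\Phi_0\Phi_2=0$. Therefore
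\begin{equation}
\Phi\doteq\Bigl(t,\;1,\;-\frac1{2t}\Bigr),\qquad t=c\,\epsilon,
\label{eq:null}
\end{equation}
where $c$ is a real ratio of couplings.

{\it Entries 16--22.} Entry 16 has the solutions $\xi'\propto(1,\omega^j,\omega^{2j})$, and we take $j=1$. Entries 17 and 18 give $\phi'\propto(1,0,-\omega^2)$. Entry 19 gives $\phi''\propto(\psi_2'^2,\,-\psi_1'^2,\,\sqrt2\psi_1'\psi_2')$, so entry 20 becomes $\psi_2'^2=-\omega^2\psi_1'^2$. Entry 21 makes $\zeta$ real, and entry 22 then makes $\psi_1'$ real. Of the two roots we take
\begin{equation}
\psi'\doteq(-1,\;x),\qquad x=i\omega=e^{7\pi i/6}.
\label{eq:vev2}
\end{equation}

Every choice above is among finitely many degenerate solutions. The only continuous freedom left consists of the five complexified $U(1)$ rescalings. As in Ref.~\cite{AF}, we assume that soft terms fix these at nonzero values. They affect neither the alignments nor the physical phases.

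Eq.~(\ref{eq:W}) is linear in $X_i^c$ and $K_i^c$, so the messengers are eliminated by setting the nine brackets to zero. This leaves the three operators of $W_\nu$ that survive at $\tilde\eta=0$, together with
\begin{align}
W_{TT}&=HT_3T_3+\frac{\gamma}{M^2\beta_2}H(T\psi)^2+\frac{\eta}{M^2\beta_2}H(T\psi)(T\tilde\psi),\label{eq:TT}\\
W_{TF}&=\Delta T_3\bigl[(\Sigma^{-2}F)\{\psi\psi\}\bigr]_0
+\frac{\Delta}{M^3}(T\psi)\bigl[(\Sigma F)\Phi\bigr]_0
+\frac{\Delta}{M}\bigl[(\Sigma F)\{(\Omega^{-2}\beta_2T)\psi'\}\bigr]_0 .\label{eq:TF}
\end{align}
By Eqs.~(\ref{eq:CG}) and (\ref{eq:vev1})--(\ref{eq:vev2}), the three terms of $W_{TF}$ have the flavor structures
\begin{equation}
T_3F_\tau,\qquad
T_2\Bigl(tF_e+F_\mu-\frac{F_\tau}{2t}\Bigr),\qquad
\epsilon^2\Bigl(xT_2F_e+T_1F_\mu+\frac{xT_1-T_2}{\sqrt2}F_\tau\Bigr),
\end{equation}
and the last two have a real relative coefficient.

The ratio of the charged lepton coupling to the down quark coupling receives a factor $-3$ from $\Delta$~\cite{GJ}. Each $\Sigma$ acting on $F$ gives the hypercharge ratio $-3/2$, and each $\Omega$ acting on $T$ gives $-3$~\cite{AS,AKS}. The last factor follows because the singlet of the $75$, acting on $(Q,u^c,e^c)$, is orthogonal to both the identity and the hypercharge, and so is proportional to $(1,-1,-3)$. The three operators thus have the ratios
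\begin{equation}
(-3)\Bigl(-\frac32\Bigr)^{-2}=-\frac43,\qquad
(-3)\Bigl(-\frac32\Bigr)=\frac92,\qquad
(-3)\Bigl(-\frac32\Bigr)(-3)^{-2}=\frac12 .
\end{equation}
With the weak doublets labeling the rows, the Yukawa matrices are
\begin{equation}
Y_d=y\,\mathcal Y(a,h),\qquad
Y_e^{\rm T}=\frac92\,y\,\mathcal Y\Bigl(\frac a9,-\frac{8h}{27}\Bigr),\qquad
Y_u=\begin{pmatrix}0&-gy_c&0\\-gy_c&(1-g^2)y_c&0\\0&0&y_t\end{pmatrix},
\label{eq:Y}
\end{equation}
where
\begin{equation}
\mathcal Y(a,h)=\begin{pmatrix}
0&a&xa/\sqrt2\\
t+xa&\;1\;&-1/(2t)-a/\sqrt2\\
0&0&h\end{pmatrix},\qquad t=c\,\epsilon,\quad a=-b\,\epsilon^2 .
\label{eq:calY}
\end{equation}
The vacuum makes $b$, $c$ and $g$ real. Their signs are those of free couplings, and we take them positive. The phases of $y$, $h$, $y_c$ and $y_t$ are removed by rephasing $T_3$ and the weak singlet fermions. The eigenvalues of $Y_u$ are $-g^2y_c$, $y_c$ and $y_t$, with eigenvectors $(1,g,0)$, $(-g,1,0)$ and $(0,0,1)$. Hence $g=\sqrt{m_u/m_c}$, as usual for this texture.

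The Dirac neutrino matrix from $W_\nu$ is proportional to the exchange of the last two triplet components, which commutes with the Majorana matrix of $N$. The seesaw mechanism therefore gives
\begin{equation}
M_\nu=m_0\begin{pmatrix}1+2z&-z&-z\\-z&2z&1-z\\-z&1-z&2z\end{pmatrix}^{-1},\qquad
U_{\rm TBM}^{\rm T}M_\nu U_{\rm TBM}=m_0\,{\rm diag}\Bigl(\frac1{2-w},\,1,\,-\frac1w\Bigr),
\label{eq:Mnu}
\end{equation}
with $z\doteq\xi_0/\eta$ and $w=1-3z$. This neutrino sector is the known one of Refs.~\cite{AF,MPS}. All masses and mixings now depend on the nine real numbers
\begin{equation}
y_t,\quad y_c,\quad g,\quad y,\quad h,\quad b,\quad c,\quad m_0,\quad w .
\end{equation}

The role of the null alignment is clearest when the first family is massless, $b=g=0$, and $h\gg1/c$. Then $m_s/m_b=\sqrt{1+c^2}/h$ and $|V_{cb}|=1/(2ch)$. The left-handed electron lies along $(1,-t^*,0)$, which is orthogonal to both nonzero rows of $\mathcal Y$. Hence $2\sin^2\theta_{13}=c^2/(1+c^2)$. Eliminating $c$ and $h$, we obtain
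\begin{equation}
|V_{cb}|\,\frac{m_b}{m_s}\simeq\frac{\cos2\theta_{13}}{2\sqrt2\,\sin\theta_{13}} .
\label{eq:sumrule}
\end{equation}
This sum rule depends on neither the $SU(5)$ Clebsch factors nor the phases. The measured values of its left and right sides are $2.234\pm0.039$ and $2.269\pm0.031$.

For the comparison with data we diagonalize $\mathcal Y$ without approximation. Define
\begin{align}
A&=|\mathcal Y_{21}|^2=c^2+b^2-2bc\sin12^\circ,\nonumber\\
B&=|\mathcal Y_{23}|^2=\frac1{4c^2}+\frac{b^2}2+\frac{b\cos36^\circ}{\sqrt2\,c},\nonumber\\
C&=\Bigl|\mathcal Y_{23}-\frac x{\sqrt2}\Bigr|^2=B+\frac12-b\sin24^\circ+\frac{\sin12^\circ}{\sqrt2\,c}.
\label{eq:ABC}
\end{align}
Summing the squared minors of $\mathcal Y$ gives the characteristic equation of $\mathcal Y\mathcal Y^\dagger$,
\begin{equation}
\lambda^3-\Bigl(h^2+1+A+B+\tfrac32b^2\Bigr)\lambda^2
+\Bigl[h^2(1+A+b^2)+b^2\bigl(\tfrac32A+C\bigr)\Bigr]\lambda-h^2b^2A=0 .
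\label{eq:cubic}
\end{equation}
Write the eigenvector for a root $\lambda$ as $P=(p,1,n)^{\rm T}$, and let $\kappa=\lambda/(\lambda-h^2)$. The third and first rows of the eigenvalue equation give
\begin{equation}
n=\frac{h\,(\mathcal Y_{23}^*+p\,\mathcal Y_{13}^*)}{\lambda-h^2},\qquad
p=\frac{a+\kappa\,\mathcal Y_{13}\mathcal Y_{23}^*}{\lambda-b^2(1+\kappa/2)} .
\label{eq:vec}
\end{equation}
The left-handed quark mass eigenstates are proportional to $P^{\rm T}Q$. With $\mathcal N_j^2=(1+g^2)(1+|p_j|^2+|n_j|^2)$, the CKM elements are then
\begin{equation}
V_{uj}^*=\frac{p_j+g}{\mathcal N_j},\qquad V_{cj}^*=\frac{1-g\,p_j}{\mathcal N_j},\qquad j=d,s,b .
\label{eq:CKM}
\end{equation}
For the charged leptons we use Eqs.~(\ref{eq:ABC})--(\ref{eq:vec}) with $b\to b/9$ and $h\to-8h/27$. Their left-handed eigenstates lie along the rows $P^\dagger\mathcal Y$. Thus
\begin{equation}
U_{\rm MNS}=R\,U_{\rm TBM},\qquad
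R_\ell\propto\bigl(\mathcal Y_{21},\;\,1+\mathcal Y_{12}\,p_\ell^*,\;\,\kappa_\ell(\mathcal Y_{23}+\mathcal Y_{13}\,p_\ell^*)\bigr),
\label{eq:MNS}
\end{equation}
where the rows $R_\ell$, $\ell=e,\mu,\tau$, are normalized to unit length.

\section{Numerical Results}

We take the charged fermion data from Ref.~\cite{AHS}, using its 2024 input set, which has the smaller errors. At $M_Z$ it gives $y_e/y_\mu=0.0047469$, $y_\mu/y_\tau=0.058870$ and $y_u/y_c=0.001978$. It also gives $y_s=3.06(4)\times10^{-4}$, $y_b=1.630(9)\times10^{-2}$ and $|V_{cb}|=0.04193(41)$.

Most of our results can be compared with these data directly. Apart from flavor universal factors, one-loop running due to the gauge and top Yukawa couplings only rescales $y_t$ and the third row of $Y_d$, that is, $h$. The same holds for the $\tan\beta$ enhanced quark threshold corrections in the parametrization of Ref.~\cite{AHS}. The first five quantities in Table~\ref{tbl:results} are independent of $h$ up to relative terms of order $B/h^2\simeq0.002$. Only $y_\mu/y_s$ and $y_\tau/y_b$ must be compared at the GUT scale. For these we use the values of Ref.~\cite{AHS} for $M_{\rm SUSY}=10$~TeV and $\tan\beta=10$, with the threshold corrections set to zero.

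Three effects are neglected.
\begin{itemize}
\item Running due to $y_b$ and $y_\tau$ is governed by $y_\tau^2\ln(M_{\rm GUT}/M_{\rm SUSY})/16\pi^2\sim10^{-3}$. We take the Dirac neutrino coupling to be no larger than $y_\tau$.
\item Messenger admixtures correct the kinetic terms at second order. For Higgs couplings of order one, the admixtures need not exceed the order of $y_b$ or $\sqrt{y_c}$, so these corrections can be a few per mille.
\item We assume that nonrenormalizable operators from above the messenger scale are negligible. This is a real assumption, since the large representations make the gauge coupling grow quickly above $M_{\rm GUT}$.
\end{itemize}

The numbers below come from evaluating the closed formulas of the previous section at a single point; no $\chi^2$ minimization is involved. We set $c=0.22$, which reproduces the Cabibbo angle. The ratios $m_e/m_\mu$, $m_\mu/m_\tau$ and $m_u/m_c$ then fix
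\begin{equation}
b=0.20492,\qquad h=57.634,\qquad g=0.04447,
\end{equation}
while $y_t$, $y_c$ and $y$ are fixed by $m_t$, $m_c$ and $m_\tau$. Eqs.~(\ref{eq:ABC}) and (\ref{eq:cubic}) give
\begin{equation}
\begin{array}{c|ccc|ccc}
&A&B&C&\sqrt{\lambda_1}&\sqrt{\lambda_2}&\sqrt{\lambda_3}\\ \hline
d,s,b&\;0.071646\;&\;5.71913\;&\;6.80404\;&\;0.052038\;&\;1.05314\;&\;57.6838\\
e,\mu,\tau&0.046835&5.22475&6.38375&0.0048149&1.01432&\;17.2296
\end{array}
\end{equation}
The Yukawa couplings are $y\sqrt{\lambda_i}$ for the quarks and $\frac92y\sqrt{\lambda_i}$ for the leptons. In particular, $m_s/m_d=20.24$.

For the quarks, Eq.~(\ref{eq:vec}) gives
\begin{equation}
p_s=0.15531-0.11297i,\quad|n_s|=0.04143,\qquad
p_b=0.02664+0.05439i,\quad|n_b|=24.092 .
\end{equation}
From Eq.~(\ref{eq:CKM}), the mixing at the GUT scale is
\begin{equation}
|V_{us}|=0.2250,\quad|V_{cb}|=0.04138,\quad|V_{ub}|=0.003709,\quad
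\delta_q\simeq\arg\frac{V_{us}V_{cb}}{V_{ub}V_{cs}}=67.3^\circ ,
\end{equation}
where the last expression differs from the standard phase by only $0.002^\circ$.

For the leptons, Eq.~(\ref{eq:MNS}) gives, after rephasing the rows,
\begin{equation}
R=\begin{pmatrix}
0.9774&-0.2114\,e^{-i\,77.91^\circ}&0.0000\\
0.2114\,e^{i\,77.91^\circ}&0.9774&0.0079\,e^{-i\,71.8^\circ}\\
0.0017\,e^{-i\,30.3^\circ}&0.0077\,e^{-i\,108.2^\circ}&1.0000
\end{pmatrix},
\end{equation}
and hence
\begin{equation}
|U_{\rm MNS}|=\begin{pmatrix}
0.8205&0.5518&0.1495\\
0.4024&0.6024&0.6894\\
0.4061&0.5768&0.7088
\end{pmatrix}.
\end{equation}
The Dirac phase follows from
\begin{equation}
U_{e2}U_{\mu3}U_{e3}^*U_{\mu2}^*
=s_{12}s_{23}s_{13}c_{13}^2\bigl(c_{12}c_{23}e^{i\delta_\ell}-s_{12}s_{23}s_{13}\bigr)
=-0.00605-0.03372i ,
\end{equation}
which gives $\delta_\ell=265^\circ$. The CP conjugate vacuum reverses both $\delta_q$ and $\delta_\ell$. The observed sign of $\delta_q$ therefore selects $\sin\delta_\ell<0$.

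\begin{table}
\begin{tabular}{|c|c|c|c|}\hline
Observable&Model&Data&Pull\\ \hline\hline
$|V_{us}|$&0.2250&$0.2251\pm0.0008$&$-0.1$\\
$|V_{cb}|\,y_b/y_s$&2.267&$2.234\pm0.039$&$+0.9$\\
$|V_{ub}/V_{cb}|$&0.0896&$0.0882\pm0.0021$&$+0.7$\\
$\delta_q$ (rad)&1.175&$1.139\pm0.023$&$+1.6$\\
$(y_\mu/y_e)(y_d/y_s)$&10.41&$10.58\pm0.11$&$-1.6$\\ \hline
$y_\mu/y_s$ at $M_{\rm GUT}$&4.334&$4.31\pm0.06$&$+0.4$\\
$y_\tau/y_b$ at $M_{\rm GUT}$&1.344&$1.330\pm0.013$&$+1.1$\\ \hline
$\sin^2\theta_{13}$&0.02235&$0.02218^{+0.00055}_{-0.00056}$&$+0.3$\\
$\sin^2\theta_{12}$&0.3114&$0.3047^{+0.0057}_{-0.0054}$&$+1.2$\\
$\sin^2\theta_{23}$&0.486&$0.491^{+0.048}_{-0.021}$&$-0.2$\\
$\delta_\ell/\pi$&1.47&$0.92$ to $1.65$ at $2\sigma$&between 1 and 2\\ \hline
\end{tabular}
\caption{The eleven observables controlled by the single parameter $c$. The data are from Refs.~\cite{AHS,Capozzi}. The error in the second row combines those of its three factors in quadrature. The likelihood for $\delta_\ell$ is not Gaussian, so we quote its range.}
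\label{tbl:results}
\end{table}

The results are collected in Table~\ref{tbl:results}. All eleven observables agree with the data within $2\sigma$. Ignoring correlations, the squares of the ten numerical pulls add up to $8.9$, with one adjusted parameter. This shows consistency, but it is not a significance for the model, because it takes no account of the discrete choices. The quantity most sensitive to the superpartner spectrum is $y_\tau/y_b$. For $M_{\rm SUSY}=3$~TeV its extrapolated value is $1.313\pm0.013$, and a threshold correction of about $2\%$ would be needed to match it.

Finally, Eq.~(\ref{eq:Mnu}) gives $\Delta m^2_{21}/\Delta m^2_{31}=w^2(3-w)/4$. For $\Delta m^2_{21}=7.465\times10^{-5}$~eV$^2$ and $\Delta m^2_{31}=2.509\times10^{-3}$~eV$^2$~\cite{Capozzi} there are two normally ordered solutions, as in Ref.~\cite{MPS}:
\begin{align}
w&=+0.2064:&(m_1,m_2,m_3)&=(5.8,\,10.4,\,50.4)~{\rm meV},&m_{\beta\beta}&=7.8~{\rm meV},\\
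w&=-0.1931:&(m_1,m_2,m_3)&=(4.4,\,9.7,\,50.3)~{\rm meV},&m_{\beta\beta}&=4.6~{\rm meV}.
\end{align}
Here $m_{\beta\beta}$ is the effective mass for neutrinoless double beta decay, computed with the signs in Eq.~(\ref{eq:Mnu}). Table~\ref{tbl:results} is the same for both solutions.

\section{Conclusion}

We have constructed an $SU(5)\times T'$ model in which nine real parameters describe all nineteen measured flavor observables within $2\sigma$. The count equals that of Ref.~\cite{CM}, whose conflicts with $\theta_{13}$, $V_{ub}$ and the light fermion masses are removed. It is below the twelve to fourteen of Refs.~\cite{MPS,AGMS,AHKS,Ding}. Given the GUT Higgs sector, the Yukawa matrices follow from a renormalizable superpotential that contains every term allowed by the symmetries. CP is broken spontaneously by roots of unity.

The central feature is the null alignment, which ties the reactor angle to $V_{cb}$ and $m_s/m_b$ through Eq.~(\ref{eq:sumrule}). Once the Cabibbo angle is fixed, no continuous freedom remains. The sharpest tests are $\sin^2\theta_{12}=0.311$ and $\delta_q=67.3^\circ$, both of which lie above the present central values, and the values $\sin^2\theta_{23}=0.486$ and $\delta_\ell=265^\circ$, which long baseline experiments will probe.

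\end{document}
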